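\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Automorphic duals and congruence quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burger, Li, and Sarnak that
automorphic duals are stable under induction, restriction, and tensor
products. We show that a representation of $G(\R)$ is automorphic
exactly when its restriction to $G(\Z)$ is weakly contained in the
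representations of the finite congruence quotients. Fatou's lemma takes
the place of the equidistribution of Hecke points.
\end{abstract}

\maketitle

Fix a connected semisimple $\Q$-group $G\subset\GL_n$. For any
$\Q$-subgroup $H$ of $G$, put $\Gamma_H=H(\Q)\cap\GL_n(\Z)$ and let
$\Gamma_H(N)$ be the kernel of reduction modulo $N$ on $\Gamma_H$. When
$H=G$ we write $\Gamma$ and $\Gamma(N)$. These subgroups give one
unitary representation of the Lie group $H(\R)$ and one of the discrete
group $\Gamma_H$:
\[
A_H=\bigoplus_{N\ge1}L^2(\Gamma_H(N)\bs H(\R)),\qquad
C_H=\bigoplus_{N\ge1}\ell^2(\Gamma_H(N)\bs\Gamma_H).
\]
Each summand is understood as the representation unitarily induced from
the trivial representation $\one$ of $\Gamma_H(N)$. By induction in
stages,
\begin{equation}\label{stages}
A_H=\Ind_{\Gamma_H}^{H(\R)}C_H .
\end{equation}
All representations below are unitary, and $\prec$ denotes weak
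containment.

\begin{definition}
The automorphic dual $\widehat H_\Aut$ is the set of classes of
irreducible representations $\pi$ of $H(\R)$ with $\pi\prec A_H$.
\end{definition}

This agrees with the definition in \cite{BLS}, because the spectrum of a
direct sum is the Fell closure of the union of the spectra of its
summands \cite[3.4, 18.1]{D}. Our purpose is to reprove the main theorem
of that paper.

\begin{theorem}[Burger--Li--Sarnak]\label{main}
For $G$ as above and any $\Q$-subgroup $H$, the following hold.
\begin{enumerate}
\item[(i)] $\Ind_{H(\R)}^{G(\R)}\widehat H_\Aut\subset\widehat G_\Aut$.
\item[(ii)] $\Res_{H(\R)}\widehat G_\Aut\subset\widehat H_\Aut$,
provided $H$ is semisimple.
\item[(iii)]
$\widehat G_\Aut\otimes\widehat G_\Aut\subset\widehat G_\Aut$.
\end{enumerate}
\end{theorem}

Each inclusion says that every irreducible representation weakly
contained in one of the representations on the left belongs to the set
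on the right.

Part (i) is sketched in \cite{BLS}, and we carry out that sketch at the
end of this note. The difficulty lies in (ii) and (iii), which were
proved by Burger and Sarnak \cite{BS}; see \cite{CU} for the extension
to finite places and \cite{BC} for applications. Their method has two
steps. One proves that suitable Hecke averages of a function on
$\Gamma(N)\bs G(\R)$ converge to its integral. One then uses this to
approximate matrix coefficients by sums of integrals over Hecke
translates of a closed $H(\R)$-orbit. Stronger forms of the first step
were later derived from bounds for $p$-adic matrix coefficients
\cite{COU} and from Ratner's theorem \cite{EO}.

We keep the idea of averaging over Hecke points and shorten both steps.
The convergence theorem is replaced by an inequality, which needs only
Fatou's lemma and no spectral or ergodic theorem. The $H(\R)$-orbits are
not needed at all. We restrict once, to $\Gamma$, whose orbits through
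rational points are finite sets, and obtain a statement in which $H$
does not appear.

\begin{theorem}\label{criterion}
A representation $\pi$ of $G(\R)$ satisfies $\pi\prec A_G$ if and only
if $\pi|_\Gamma\prec C_G$.
\end{theorem}

Parts (ii) and (iii) then amount to the remark that the property of
factoring through a congruence quotient survives restriction and tensor
products.

\begin{example}
For $G=\SL_2$, Theorem \ref{criterion} turns Selberg's $1/4$-conjecture
into the assertion that no complementary series representation,
restricted to $\SL_2(\Z)$, is weakly contained in
$\bigoplus_N\ell^2(\SL_2(\Z/N\Z))$.
\end{example}

We use the following general facts. The first two hold for all second
countable locally compact groups \cite[Appendices E and F]{BHV}.

\begin{enumerate}
\item[(a)] One has $\rho\prec\sigma$ if and only if
$\|\rho(a)\|\le\|\sigma(a)\|$ for every continuous compactly supported
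function $a$ on the group. It is sufficient that $\rho$ have a cyclic
vector whose diagonal coefficient is a locally uniform limit of diagonal
coefficients of $\sigma$.

\item[(b)] Weak containment is transitive, ignores multiplicities, and
is preserved by direct sums, tensor products, restriction, and
induction. Induction commutes with direct sums and may be done in
stages. If $\Lambda$ is a closed subgroup of $L$ and $\rho$ is a
representation of $L$, then
$\Ind_\Lambda^L(\rho|_\Lambda)\cong\rho\otimes\Ind_\Lambda^L\one$.

\item[(c)] If the identity component $H^0$ has no nontrivial
$\Q$-character, in particular if $H$ is semisimple, then $\Gamma_H$ is a
lattice in $H(\R)$ (Borel and Harish-Chandra \cite{BH}).

\item[(d)] Since $G$ is connected, $G(\Q)$ is dense in $G(\R)$ (real
approximation \cite[Theorem 7.7]{PR}).
\end{enumerate}

To prove Theorem \ref{criterion}, fix $N$ and put
\[
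X=\Gamma(N)\bs G(\R),\qquad Y=\Gamma(N)\bs G(\Q).
\]
By (c), $X$ has a $G(\R)$-invariant probability measure $\mu$, which is
unique and has full support. By (d), the countable set $Y$ is dense in
$X$. Every orbit of $\Gamma$, acting on $Y$ on the right, is finite.
Indeed, if $q\in G(\Q)$ and $d$ is a common denominator for the entries
of $q$ and $q^{-1}$, then $q\Gamma(Nd^2)q^{-1}\subset\Gamma(N)$. So the
orbit $O$ of the point $\Gamma(N)q$ is a quotient of
$\Gamma(Nd^2)\bs\Gamma$. This also shows that
\begin{equation}\label{orbit}
\ell^2(O)\subset C_G .
\end{equation}

\begin{lemma}
Let $F\in C_c(X)$ be real valued. If $\sum_{y\in O}F(y)\le0$ for every
$\Gamma$-orbit $O\subset Y$, then $\int_XF\,d\mu\le0$.
\end{lemma}

\begin{proof}
Choose weights $m(y)>0$ on $Y$ that are constant on each orbit and have
sum $1$. Identify functions on $X$ with left $\Gamma(N)$-invariant
functions on $G(\R)$, and for bounded Borel $f$ on $X$ set
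\[
Tf(g)=\sum_{y\in Y}m(y)f(yg),\qquad g\in G(\R).
\]
Since $m$ is $\Gamma$-invariant, $Tf$ is left $\Gamma$-invariant. In
particular it is again a function on $X$. The operator $T$ is positive,
fixes constants, and commutes with right translations. Thus
$f\mapsto\int Tf\,d\mu$ is an invariant probability measure on $X$, and
\begin{equation}\label{mean}
\int Tf\,d\mu=\int f\,d\mu .
\end{equation}

For $k\ge1$, the functional $f\mapsto T^kf(e)$ is a probability measure
carried by $Y$, because $G(\Q)$ is a group. It is $\Gamma$-invariant,
because translating $f$ on the right by $\gamma\in\Gamma$ changes its
value to $T^kf(\gamma)=T^kf(e)$. Its weights are therefore constant on
orbits, and the hypothesis gives $T^kF(e)\le0$. Writing
$t^+=\max(t,0)$, we see that the bounded nonnegative function
\[
u=\limsup_{k\to\infty}\,(T^kF)^+
\]
vanishes at $e$. The estimate
\[
|f(gh)-f(g)|\le\sup_{x\in X}|F(xh)-F(x)|\qquad(g,h\in G(\R))
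\]
holds for each $f=T^kF$, hence for $f=u$ and $f=Tu$. Its right side
tends to $0$ as $h\to e$, so $u$ and $Tu$ are continuous.

Now $(T^{k+1}F)^+\le T\bigl((T^kF)^+\bigr)$, and these functions are
uniformly bounded. Fatou's lemma for the measure $m$ gives $u\le Tu$. By
\eqref{mean} and continuity, $u=Tu$ everywhere. At $e$ this reads
\[
0=\sum_{y\in Y}m(y)u(y).
\]
So $u$ vanishes on the dense set $Y$, and hence on $X$. Finally, by
\eqref{mean} and bounded convergence,
\[
\int F\,d\mu=\int T^kF\,d\mu\le\int(T^kF)^+\,d\mu\longrightarrow0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $R$ be the representation of $\Gamma$ on $L^2(X)$. Take a finitely
supported function $a$ on $\Gamma$ and $f\in C_c(X)$, so that
$R(a)f(x)=\sum_\gamma a(\gamma)f(x\gamma)$. By \eqref{orbit}, the
function
\[
F=|R(a)f|^2-\|C_G(a)\|^2\,|f|^2
\]
has sum $\le0$ over every orbit in $Y$. The Lemma gives
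$\|R(a)f\|_2\le\|C_G(a)\|\,\|f\|_2$. As $C_c(X)$ is dense in $L^2(X)$,
we have $R\prec C_G$ by (a). This holds for every $N$, so
\begin{equation}\label{down}
A_G|_\Gamma\prec C_G ,
\end{equation}
which proves the ``only if'' part.

We prove the converse for any $H$ such that $\Gamma_H$ is a lattice in
$H(\R)$. Let $\rho$ be a representation of $H(\R)$. The constants lie in
$L^2(\Gamma_H\bs H(\R))$, so
$\rho\subset\Ind_{\Gamma_H}^{H(\R)}(\rho|_{\Gamma_H})$ by (b). With
\eqref{stages} this gives
\begin{equation}\label{up}
\rho|_{\Gamma_H}\prec C_H\quad\Longrightarrow\quad\rho\prec A_H .
\end{equation}
The case $H=G$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (b), it is enough to prove, for (i), (ii), and (iii) respectively,
\[
\Ind_{H(\R)}^{G(\R)}A_H\prec A_G,\qquad A_G|_{H(\R)}\prec A_H,\qquad
A_G\otimes A_G\prec A_G .
\]
A representation of $\Gamma_H$ that is trivial on some $\Gamma_H(N)$
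embeds in a multiple of the regular representation of the finite group
$\Gamma_H/\Gamma_H(N)$, so it is weakly contained in $C_H$. The $N$th
summand of $C_G$ is trivial on $\Gamma_H(N)$, and its tensor product
with the $M$th summand is trivial on $\Gamma(MN)$. Hence \eqref{down}
gives
\[
A_G|_{\Gamma_H}\prec C_G|_{\Gamma_H}\prec C_H,\qquad
(A_G\otimes A_G)|_\Gamma\prec C_G\otimes C_G\prec C_G .
\]
Parts (ii) and (iii) now follow from (c) and \eqref{up}.

For (i), fix $N$ and put $\Lambda=\Gamma_H(N)$. The subgroups
$\Lambda_k=\Lambda\,\Gamma(k!)$ of $\Gamma$ decrease to $\Lambda$. To
see this, let $\gamma$ lie in all of them. For every $M$, it is
congruent modulo $M$ to an element of $\Lambda$. Thus
$\gamma\in\Gamma(N)$. Moreover, if $P$ is an integral polynomial in the
matrix entries that vanishes on $H$, then $P(\gamma)$ is divisible by
every $M$ and so is zero. Such polynomials define $H$ in $\GL_n$, whence
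$\gamma\in\Lambda$.

The indicator function of $\Lambda_k$ is a diagonal coefficient of
$\ell^2(\Lambda_k\bs\Gamma)\subset C_G$. These functions converge
pointwise to the indicator function of $\Lambda$, which is the diagonal
coefficient of a cyclic vector of $\ell^2(\Lambda\bs\Gamma)$. By (a),
$\ell^2(\Lambda\bs\Gamma)\prec C_G$. Inducing from $\Lambda$ to $G(\R)$
in two ways, we obtain
\[
\Ind_{H(\R)}^{G(\R)}L^2(\Lambda\bs H(\R))
\cong\Ind_\Gamma^{G(\R)}\ell^2(\Lambda\bs\Gamma)
\prec\Ind_\Gamma^{G(\R)}C_G=A_G .
\]
Summing over $N$ proves (i).
\end{proof}

We close by observing that the argument gives (ii) for every
$\Q$-subgroup $H$. Let $J\subset H^0$ be the inverse image of the
maximal $\Q$-anisotropic subtorus of the largest torus quotient of
$H^0$. Then $J$ is connected and has no nontrivial $\Q$-character, so
$A_G|_{J(\R)}\prec A_J$ by the proof above. The group $H^0(\R)/J(\R)$ is
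abelian, so its regular representation weakly contains $\one$. Since
$H^0(\R)$ has finite index in $H(\R)$, it follows that
$\one\prec\Ind_{J(\R)}^{H(\R)}\one$. By (b),
\[
A_G|_{H(\R)}\prec\Ind_{J(\R)}^{H(\R)}\bigl(A_G|_{J(\R)}\bigr)
\prec\Ind_{J(\R)}^{H(\R)}A_J\prec A_H .
\]
The last step is (i) for the pair $J\subset H$. It is legitimate because
the proof of (i) used neither the connectedness nor the semisimplicity
of the larger group.

\section*{Acknowledgments}

Theorem \ref{main} and the approximation of subgroups used for (i) are
due to Burger, Li, and Sarnak \cite{BLS}. The use of Hecke operators for
(ii) and (iii) is due to Burger and Sarnak \cite{BS}, as is the view of
Hecke points as $\Gamma$-invariant measures (see \cite[\S3]{EO}). The
Lemma is a weak form of known equidistribution statements, and its proof
rests on the classical fact that a bounded subharmonic function for a
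Markov operator with an invariant probability measure is harmonic almost
everywhere. Weak containment in finite representations of arithmetic
groups was studied by Bekka \cite{Be} and by Lubotzky and Shalom
\cite{LS}, and the easy implication \eqref{up} is a standard device in
that subject. The contribution of this note is the reduction to Theorem
\ref{criterion}, together with the direct proof of the Lemma.

\end{document}
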